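# The Capacity of Oblivious Linear Transfer over Erasure Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice has $n$ strings over $\mathbb F_q$. Bob wants $r$ linear combinations of them, which he chooses privately from a known family, and he must learn nothing else. They share a public channel and an erasure channel with erasure probability $\epsilon$. We show that the rate $\big(\frac r{1-\epsilon}+\frac{n-r}{\epsilon}\big)^{-1}$ is achievable for every family, however large. This determines the capacity of every non-degenerate family within a factor of two. When Bob may choose any $r$ combinations, this rate is the capacity in the limit of long packets and large fields. We also find the exact cost, in long string oblivious transfers, of vector oblivious linear evaluation over every finite field, and we remove the logarithmic overhead from unconditionally secure oblivious permutation of long strings.

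## I. Introduction

Two parties who share only a noiseless channel can compute few functions with unconditional security. With oblivious transfer (OT) they can compute every function [1], and a noisy channel gives them OT [2]. How much of the noisy channel a given function requires is much less well understood.

The answer is known for erasure channels when the function selects some of Alice's strings. OT capacity was studied in [3], and Ahlswede and Csiszár [4] found it to be $\min\{\epsilon,1-\epsilon\}$ for 1-of-2 string OT. Wang and Ishwar [5] treated 1-of-$n$ OT, and Shekofteh and Chou [6] recently treated $r$-of-$n$ OT. The capacity problem for general functions was posed in [5]. The protocol given there transfers one entry of the function's table. Its rate falls inversely with the number of possible inputs of Bob, and its authors note that it ignores the structure of the function.

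We study this problem for linear functions. Two widely used primitives are special cases.

- In *vector oblivious linear evaluation* (VOLE) [7], Bob has $c\in\mathbb F_q$ and obtains $cZ_1+Z_2$. Gilboa's reduction [8] spends $\lceil\log_2q\rceil$ bits of OT per output bit. Chinese remaindering lowers this overhead for prime fields [9], and bilinear multiplication algorithms [10] make it a constant in fixed characteristic. Entropy arguments give a lower bound of $1$ [11].
- In *oblivious permutation*, Bob has a permutation $\pi$ of $m$ items and obtains $Z_{\pi(i)}+Z_{m+i}$ for $i=1,\dots,m$. A switching network does this with $\Theta(m\log m)$ string OTs [12]. To our knowledge, the improvements on this use computational assumptions, as in [13].

We give one protocol for all linear functions. Its cost grows with the input and output dimensions, and not with their product or with the number of Bob's choices. We then prove converses, valid for arbitrary interactive protocols, which match it for long packets and large fields. For long strings, the optimal OT overhead of VOLE turns out to be $2-1/\lceil q/2\rceil$, and oblivious permutation costs $2m-O(\log m)$ string lengths.

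The parties are honest-but-curious. Our protocols need strings of length exponential in the number of Bob's choices, so the results concern capacity and not practical efficiency.

Section II defines the problem and states the results. Section III gives the protocols, and Section IV proves the converses. Three lemmas are proved in the appendices.

## II. Problem Definition and Statement of Results

Fix $1\le r<n$ and put $h=n-r$. Let $\mathcal W$ be a family of $N\ge2$ subspaces of $\mathbb F_q^n$, each of dimension $r$. Alice has a uniform matrix $Z\in\mathbb F_q^{n\times L}$, whose rows are her strings. For a subspace $W$, write $Z_W=(wZ)_{w\in W}$. Bob has some $W\in\mathcal W$ and wants $Z_W$.

The erasure channel from Alice to Bob carries *packets* from an alphabet of size $Q$. Each packet is erased independently with probability $\epsilon\in(0,1)$, and we put $\delta=1-\epsilon$. The binary erasure channel is the case $Q=2$.

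**Definition 1.** An *$(L,T)$ protocol* uses the erasure channel $T$ times, interleaved with finitely many public messages in both directions. Each packet or message is a function of its sender's input, private randomness and past observations. At the end Bob outputs an estimate $\hat Z$.

Let $X=(X_1,\dots,X_T)$ be the packets, $G$ the set of unerased positions, $Y=(G,X_G)$ the channel output, and $F$ the public transcript. The views $V_A,V_B$ consist of everything available to the respective party. A subscript $W$ on a probability or information quantity refers to the execution in which Bob holds $W$.

**Definition 2.** A rate $R$ is *achievable* if there is a sequence of $(L,T)$ protocols with $T\to\infty$ and $\frac{L\log q}{T\log Q}\to R$ such that, for all $W,W'\in\mathcal W$,

$$P_W[\hat Z\ne Z_W]\to0,\tag{1}$$

$$I_W(Z;V_B\mid Z_W)\to0,\tag{2}$$

$$d_{\rm TV}\big(P_W(V_A),P_{W'}(V_A)\big)\to0.\tag{3}$$

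The *capacity* $C_Q(\mathcal W)$ is the supremum of the achievable rates.

Call $\mathcal W$ *non-degenerate* if its members span $\mathbb F_q^n$ and their common intersection is zero. Any family can be brought to this form by sending the common part in the clear and dropping the unused part. Put

$$R^*=\Big(\frac r\delta+\frac h\epsilon\Big)^{-1}.$$

**Theorem 1.** For all $q$, $Q$ and $\mathcal W$, we have $C_Q(\mathcal W)\ge R^*$. If $\mathcal W$ is non-degenerate, then

$$R^*\le C_Q(\mathcal W)\le\min\{\delta/r,\ \epsilon/h\}\le2R^*.$$

The upper bound $\min\{\delta/r,\epsilon/h\}$ is the capacity of $r$-of-$n$ OT [6]. The next theorem shows that the lower bound cannot be improved either.

**Theorem 2.** Let $\mathcal W$ consist of all $r$-dimensional subspaces. Then

$$C_Q(\mathcal W)\le R^*+\frac1{\sqrt{q-1}}+\frac{(2n+3)N}{\log_2Q}.$$

Hence $\lim_{q\to\infty}\limsup_{Q\to\infty}C_Q(\mathcal W)=R^*$.

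For two strings we do not need a large field. Let $\phi_N$ be the concave function on $[0,1]$ that linearly interpolates the values

$$\phi_N(k/N)=\frac{k(N-k)}{N(N-1)},\qquad k=0,\dots,N.$$

**Theorem 3.** If $n=2$ and $r=1$, then

$$\phi_N(\delta)\le C_Q(\mathcal W)\le\phi_N(\delta)+\frac{4N}{\log_2Q}.$$

VOLE is the case $N=q$. For $N=2$ we get $\phi_2(\delta)=\min\{\epsilon,\delta\}$, as in [4].

**Definition 3.** Replace the erasure channel by $o(L)$ calls to 1-of-2 string OT from Alice to Bob, with prescribed string lengths that total $\lambda$ bits. The *string OT cost* of $\mathcal W$ is the infimum of $\lim\lambda/(L\log_2q)$ over sequences of protocols with $L\to\infty$ that satisfy (1)–(3).

**Theorem 4.** Every family has string OT cost at most $n$, and this is attained with perfect security. The cost of VOLE over $\mathbb F_q$ is exactly

$$2-\frac1{\lceil q/2\rceil}.$$

The cost of oblivious permutation of $m\ge2$ items lies between $2m-2\sum_{j=1}^m\frac1j$ and $2m$.

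The matching converses need long packets, or $o(L)$ calls. For the binary erasure channel we determine the capacity of a general family only within the factor of two in Theorem 1.

## III. Proof of Achievability

In the protocol of [4], Alice sends random packets and Bob names two sets of positions, one unerased and one erased. This gives Alice two keys, of which Bob knows the one he chose. Giving each of $N$ choices its own key would need $N-1$ erased keys for every unerased one.

We instead create a key for every *set* $S$ of choices of a given size, and Bob obtains it when his choice lies in $S$. He then knows a constant fraction of the keys, however many choices there are. As an example, take three choices and three keys, and form the strings

$$K_{12}+K_{13},\qquad K_{23}-K_{12},\qquad -K_{13}-K_{23}.$$

These sum to zero, so they are three linear combinations of two independent strings. With choice $c$, Bob can compute the $c$-th, and his missing key hides the rest.

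The indexing by subsets, and the sums in (5) below, come from coded caching [14] and its version with secret keys [15]. We keep track of signs with an exterior algebra, as is done for regenerating codes in [16], [17].

### A. From keys to a protocol

Let $\mathbb K$ be a finite extension of $\mathbb F_q$. A *key scheme* with parameters $(L_0,n_G,n_B)$ works as follows. Alice has $n_G+n_B$ independent uniform keys in $\mathbb K$, and Bob is given $n_G$ of them, selected by his $W$. From her keys, Alice computes a public message and a uniform matrix $\tilde Z\in\mathbb K^{n\times L_0}$. Bob's keys and the message must determine $\tilde Z_W$, and must be independent of $\tilde Z$ given $\tilde Z_W$.

A key scheme handles Alice's actual strings by the usual masking [18]. She groups her symbols into elements of $\mathbb K$ and publishes $Z+\tilde Z$.

**Lemma 1.** If such a scheme exists, then $C_Q(\mathcal W)\ge L_0\min\{\delta/n_G,\epsilon/n_B\}$.

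*Proof.* Run $j$ copies of the scheme, so that each key lies in $\mathbb K^j$. Encode each key injectively in $\mathbb Z_Q^{\tau}$, where $\tau=\lceil j\log_Q|\mathbb K|\rceil$. For a small $\eta>0$, Alice sends

$$T=\lceil(1+\eta)\tau\max\{n_G/\delta,\ n_B/\epsilon\}\rceil$$

uniform packets. Bob aborts if fewer than $\tau n_G$ arrive or fewer than $\tau n_B$ are erased. This event does not depend on $W$, and its probability vanishes as $j\to\infty$.

Otherwise Bob announces $\tau$ positions for each key. He draws them uniformly without replacement, from the unerased positions if he is to receive that key and from the erased positions if not. Alice publishes each key added to the named packets.

The erasures are exchangeable and independent of the packets. So the announced list is a uniform list of distinct positions for every $W$, and Alice learns nothing. Bob recovers his keys, and the others are hidden by one-time pads. Let $j\to\infty$ and then $\eta\to0$. ∎

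### B. Protocol for an arbitrary family

List the members of $\mathcal W$ as $W_1,\dots,W_M$, with repetitions allowed. Bob's choice is an index $c$.

We first put all the subspaces in systematic form. Let $\Gamma_c$ be an $r\times n$ generator matrix of $W_c$. The product $\prod_c\det(\Gamma_cP)$ is a nonzero polynomial in the entries of an $n\times r$ matrix $P$. It is therefore nonzero at some $P$ over a large enough $\mathbb K$. Complete $P$ to an invertible matrix $\bar P=(P'\ P)$. Then $\Gamma_c\bar P=(\Gamma_cP)(A_c\ \ I)$ for some $A_c\in\mathbb K^{r\times h}$. If we set $\tilde Z=\bar P\binom xv$, knowing $\tilde Z_{W_c}$ is the same as knowing $A_cx+v$.

Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra over $\mathbb K$ on generators $e_1,\dots,e_M$, with basis $(e_S)_{S\subseteq[M]}$. The contraction $\iota_c$ sends $e_S$ to $\pm e_{S\setminus\{c\}}$ if $c\in S$, and to $0$ otherwise. Thus knowing $\iota_cu$ means knowing the coefficients of $u$ at the sets that contain $c$. For $a=\sum_da_de_d$,

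$$\iota_c(a\wedge u)=a_cu-a\wedge\iota_cu.\tag{4}$$

Let $\Lambda_c=\ker\iota_c$, the subalgebra generated by the $e_d$ with $d\ne c$. If $a_c\ne0$, we may replace the generator $e_c$ by $a$. This gives the following fact.

(★) If $a_c\neq0$, each element of $\Lambda^k$ is uniquely $u_0+a\wedge u_1$ with $u_0\in\Lambda_c^k$ and $u_1\in\Lambda_c^{k-1}$. Each class modulo $a\wedge\Lambda$ has exactly one representative in $\Lambda_c$.

In this subsection $a=e_1+\dots+e_M$, so (★) holds for every $c$. For a column $u$ of $h$ elements of $\Lambda$, define

$$Du=\sum_{d=1}^Me_d\wedge A_du.\tag{5}$$

By (4), $\iota_cDu=A_cu-D\iota_cu$.

**Protocol 1** (level $k$, where $0\le k<M$).

- **Keys.** The keys are the coefficients of $u\in(\Lambda^k)^h$ and $w\in(\Lambda^{k+1})^r$. Bob receives $\iota_cu$ and $\iota_cw$.
- **Alice** uses (★) to write
$$u=x+a\wedge u',\qquad w-Du=p+a\wedge v,$$
with all entries of $x,u',p,v$ in $\Lambda_M$. She publishes $p$. Her output is $(x,v)$.
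- **Bob** computes $\iota_cw+D\iota_cu-\iota_cp$, and outputs its representative in $(\Lambda_M)^r$ modulo $a\wedge\Lambda$.

**Lemma 2.** Protocol 1 is a key scheme with $L_0=\binom{M-1}k$ and

$$n_G=L_0\Big(r+\frac{hk}{M-k}\Big),\qquad n_B=L_0\Big(h+\frac{r(M-1-k)}{k+1}\Big).$$

*Proof.*

1) *Uniformity.* The map $(u,w)\mapsto(x,u',p,v)$ is a linear bijection, so $(x,v)$ is uniform. Its $n$ entries lie in $\Lambda_M^k$, which has dimension $L_0$.

2) *Correctness.* Apply $\iota_c$ to $w-Du=p+a\wedge v$. This gives

$$\iota_cw+D\iota_cu-\iota_cp=A_cu+v-a\wedge\iota_cv.$$

The right side is congruent to $A_cx+v$, whose entries lie in $\Lambda_M$. So Bob outputs $A_cx+v$.

3) *Privacy.* Bob's view $(\iota_cu,\iota_cw,p)$ is a linear function of $(u,w)$. Given the view, $(u,w)$ is uniform on a coset of the kernel of this function. It suffices to show that $x$ takes every value on the kernel, since $x$ is then uniform given the view.

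Fix any $x$. By (★), there is a $u\equiv x$ with entries in $\Lambda_c^k$. By (★) again, there is a $w\equiv Du$ with entries in $\Lambda_c^{k+1}$. For this pair, $\iota_cu=0$, $\iota_cw=0$ and $p=0$, as required.

4) *Counting.* Bob receives $h\binom{M-1}{k-1}+r\binom{M-1}k$ keys and misses $h\binom{M-1}k+r\binom{M-1}{k+1}$. ∎

Let $M\to\infty$ with $k/M\to\delta$. Then $n_G/L_0\to\delta/R^*$ and $n_B/L_0\to\epsilon/R^*$. Lemma 1 gives the lower bound in Theorem 1.

For Theorem 4, run all the levels $k=0,\dots,M-1$ together. The output strings then have length $2^{M-1}$, and each set $S$ carries at most $n$ keys. Bob's index lies in exactly one of $S$ and $[M]\setminus S$. So one OT of length $n$ over $\mathbb K$ for each of the $2^{M-1}$ complementary pairs delivers his keys. Parallel copies of the scheme share these calls. The string OT cost is therefore at most $n$, which is $2m$ for oblivious permutation.

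### C. Protocol for two strings

Let $n=2$, $r=1$, $M=N$ and $\mathbb K=\mathbb F_q$. Let $W_c$ be spanned by $(a_c,b_c)$. The vectors $a=\sum a_ce_c$ and $b=\sum b_ce_c$ are linearly independent, because the $W_c$ are distinct. Extend them to a basis of $\Lambda^1$. Let $\Lambda'$ be the subalgebra generated by the other $N-2$ basis vectors, and let $\mathcal I$ be the ideal generated by $a$ and $b$. Then $\Lambda=\Lambda'\oplus\mathcal I$.

**Protocol 2** (level $k$, where $0<k<N$).

- **Keys.** The keys are the coefficients of $u\in\Lambda^k$. Bob receives $\iota_cu$.
- **Alice** writes $u=p+a\wedge x+b\wedge v+a\wedge b\wedge z$ with $p,x,v,z\in\Lambda'$. She publishes $p$. Her output is $(x,v)$.
- **Bob** outputs the $\Lambda'$-component of $\iota_cu-\iota_cp$.

**Lemma 3.** Protocol 2 is a key scheme with $L_0=\binom{N-2}{k-1}$, $n_G=\binom{N-1}{k-1}$ and $n_B=\binom{N-1}k$.

*Proof.* The counts and the uniformity of $(x,v)$ are immediate. By (4), $\iota_cu-\iota_cp\equiv a_cx+b_cv$ modulo $\mathcal I$, which gives correctness.

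For privacy, we show that every pair $(x,v)=(b_c\xi,-a_c\xi)$ occurs on the kernel of Bob's view. One of $a_c,b_c$ is nonzero, so (★) gives a $\xi'\in\Lambda_c^{k-1}$ congruent to $\xi$ modulo $\mathcal I$. Put $u=(b_ca-a_cb)\wedge\xi'$. Both factors lie in $\Lambda_c$, so $\iota_cu=0$. Also, $u$ equals $a\wedge b_c\xi-b\wedge a_c\xi$ plus a multiple of $a\wedge b$. Hence $p=0$ and $(x,v)$ is the required pair. ∎

At level $k$, Bob receives a fraction $k/N$ of the keys, and the output length per key is $\phi_N(k/N)$. Both statements extend to $k=0$ and $k=N$ by using dummy keys. Mixing the two levels nearest to $\delta N$ and applying Lemma 1 gives the lower bound in Theorem 3.

The sets of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$ fall into complementary pairs. Using these levels gives string OT cost at most

$$\frac1{2\phi_N(1/2)}=2-\frac1{\lceil N/2\rceil}.\tag{6}$$

## IV. Proof of Converse

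The arguments below need only that the left side of (2) is $o(T)$. Entropies are to base $Q$, and $\ell=L\log_Qq$ is the entropy of one string. Thus $\ell/T\to R$.

Alice cannot tell Bob's choices apart, so the executions for all his choices can be placed on one probability space.

**Lemma 4.** Let $(Z,X,F)$ have its law in the execution for some fixed choice of Bob. There are random sets $(G_W)_{W\in\mathcal W}$ on the same space such that, with $Y_W=(G_W,X_{G_W})$, each of

$$H(Z_W\mid X,F),\qquad H(Z_W\mid Y_W,F),\qquad I(Z;Y_W,F\mid Z_W)$$

is $o(T)$, and $\mathbb E|G_W|=\delta T+o(T)$.

The proof is in Appendix A. We also use Lemma 7 of Appendix B. It says that for any random variable $O$ and any subspaces $U,U'$,

$$I(Z;O\mid Z_{U\cap U'})\le I(Z;O\mid Z_U)+I(Z;O\mid Z_{U'}).\tag{7}$$

### A. The upper bound in Theorem 1

The members of $\mathcal W$ span $\mathbb F_q^n$, so Lemma 4 gives $H(Z\mid X,F)=o(T)$. (For 1-of-2 OT, this statement appears in [19], which builds on [4].) Their intersection is zero, so Lemma 4 and (7) give $I(Z;F)=o(T)$. Hence, in the fixed execution,

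$$h\ell\le H(Z\mid Y,F)+o(T)\le H(X\mid Y)+o(T)\le\epsilon T+o(T),$$

$$r\ell\le I(Z;Y\mid F)+o(T)\le\delta T+o(T).$$

The last step is the standard bound from secret key agreement [20]. The mutual information between the two views, given the transcript, starts at zero. A public message cannot increase it, and a channel use increases it by at most the channel capacity $\delta$. ∎

### B. Converses for Theorems 3 and 4

Let $\Omega=(F,(G_W)_{W\in\mathcal W})$. The $N$ sets take at most $NT$ bits to describe. So, with $\kappa=NT/\log_2Q+o(T)$, every $W\in\mathcal W$ satisfies

$$H(Z_W\mid X_{G_W},\Omega)\le\kappa,\qquad I(Z;X_{G_W},\Omega\mid Z_W)\le\kappa.\tag{8}$$

This is the only step that needs long packets. Let $\delta_t$ be the fraction of $W\in\mathcal W$ with $t\in G_W$. It is a function of $\Omega$, and

$$\mathbb E\sum_t\delta_t=\delta T+o(T).\tag{9}$$

The next lemma uses the double counting of the Plotkin bound.

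**Lemma 5.** Let $\bar d$ be the mean of $\dim(W+W')-r$ for independent uniform $W,W'\in\mathcal W$. Then

$$\bar d\,\ell\le\mathbb E\sum_t\delta_t(1-\delta_t)+2\kappa.$$

*Proof.* By (8),

$$H(Z_{W'}\mid Z_W)-\kappa\le H(Z_{W'}\mid X_{G_W},\Omega)\le\mathbb E|G_{W'}\setminus G_W|+\kappa.$$

The first entropy equals $(\dim(W+W')-r)\ell$. Now average over $W$ and $W'$. ∎

When $n=2$ and $r=1$, we have $\bar d=1-1/N\ge1/2$ and $\delta_t(1-\delta_t)=\bar d\,\phi_N(\delta_t)$. So

$$\ell\le\mathbb E\sum_t\phi_N(\delta_t)+4\kappa.\tag{10}$$

Jensen's inequality and (9) complete the proof of Theorem 3.

For Theorem 4, take $Q=2$. Let $X$ be the $T=2\lambda$ bits that Alice puts into the calls, and let $G$ be the positions that Bob receives. The entropy bounds of Lemma 4 hold with errors $o(L)$, by the same proof. Each $G_W$ is described by $o(L)$ choice bits. Hence (8), Lemma 5 and (10) hold with $\kappa=o(L)$.

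For VOLE, (10) gives $\ell\le2\lambda\phi_q(1/2)+o(L)$, which matches (6).

For oblivious permutation, $\dim(W_\pi+W_{\pi'})-m$ is the rank of the difference of the two permutation matrices. This is $m$ minus the number of cycles of $\pi^{-1}\pi'$, so $\bar d=m-\sum_{j\le m}1/j$. Lemma 5 gives $\bar d\ell\le\lambda/2+o(L)$. This completes the proof of Theorem 4. ∎

### C. Converse for Theorem 2

Now $\mathcal W$ contains all $r$-dimensional subspaces. Put $r_-=\min\{r,h\}$ and $r_+=\max\{r,h\}$. Independently of the protocol, draw a uniform $W\in\mathcal W$, and then draw $U$ and $W'$ as follows.

- *Case A* ($r\le h$). $U$ is a uniform $2r$-dimensional subspace containing $W$, and $W'\in\mathcal W$ is uniform subject to $W+W'=U$.
- *Case B* ($r>h$). $U$ is a uniform $(r-h)$-dimensional subspace of $W$, and $W'\in\mathcal W$ is uniform subject to $W\cap W'=U$.

For each value $\omega$ of $\Omega$, define the following quantities. Here $S\subseteq[T]$, and all entropies are conditioned on $\Omega=\omega$.

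| | Case A | Case B |
|---|---|---|
| $S_W$ | $[T]\setminus G_W$ | $G_W$ |
| $\rho(S)$ | $\lvert S\rvert-H(X_S\mid X_{S^c})$ | $H(X_S\mid Z)$ |
| $\Delta(S)$ | $I(X_S;Z\mid X_{S^c})$ | $I(X_S;Z)$ |
| $\Delta_U(S)$ | $I(X_S;Z_U\mid X_{S^c})$ | $I(X_S;Z\mid Z_U)$ |
| $\zeta$ | $H(Z\mid X)$ | $n\ell-H(Z)$ |

**Lemma 6.** The following hold in both cases.

1. The functions $\rho,\Delta,\Delta_U$ are nondecreasing and vanish at $\emptyset$. Adding one position increases each of $\rho+\Delta$ and $\rho+\Delta_U$ by at most $1$. The function $\rho+\Delta_U$ is submodular.
2. For all $\omega$, $W$ and $S$, we have $\mathbb E_U\Delta_U(S)\ge\frac{r_-}{r_+}\Delta(S)-\zeta$.
3. For each possible triple $(W,U,W')$, averaging over $\omega$ gives
$$\mathbb E\zeta\le n\kappa,\qquad\mathbb E\Delta(S_W)\ge r_+\ell-(n+1)\kappa,\qquad\mathbb E\Delta_U(S_W\cap S_{W'})\le2\kappa.$$

*Proof.*

1) In Case A,

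$$(\rho+\Delta_U)(S)=|S|-H(X\mid Z_U)+H(X_{S^c}\mid Z_U),$$

and $\Delta_U(S)=H(Z_U\mid X_{S^c})-H(Z_U\mid X)$. In Case B, $(\rho+\Delta_U)(S)=H(X_S\mid Z_U)$. The functions $\rho$, $\rho+\Delta$ and $\Delta$ have the same forms, with $U$ replaced by $0$ or $\mathbb F_q^n$. The claims follow from monotonicity and submodularity of entropy, and from $H(X_t)\le1$.

2) We use Han's inequality [21]: a uniformly chosen set of $j$ out of $i$ random variables has, on average, at least a fraction $j/i$ of their joint entropy. The same holds conditionally.

In Case A, apply it to a random basis of $\mathbb F_q^n/W$, conditioning on $Z_W$ and $X_{S^c}$. Adding $H(Z_W\mid X_{S^c})$ gives

$$\mathbb E_UH(Z_U\mid X_{S^c})\ge\tfrac rhH(Z\mid X_{S^c})\ge\tfrac rh\Delta(S).$$

The claim follows because $H(Z_U\mid X)\le\zeta$.

In Case B, apply it to a random basis of $W$. Since $H(Z_W\mid X_S)\ge H(Z\mid X_S)-h\ell$, we get

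$$\mathbb E_UH(Z_U\mid X_S)\ge\big(1-\tfrac hr\big)\big(r\ell-\zeta-\Delta(S)\big).$$

Also $H(Z_U)\le(r-h)\ell$. So $\mathbb E_UI(X_S;Z_U)\le(1-\frac hr)(\Delta(S)+\zeta)$. The claim follows because $\Delta_U(S)=\Delta(S)-I(X_S;Z_U)$.

3) There are at most $n$ members of $\mathcal W$ that span $\mathbb F_q^n$, and at most $n$ whose intersection is zero. So (8) and (7) give $\mathbb E\zeta\le n\kappa$.

By (8), $H(Z\mid X_{G_W},\Omega)$ is within $\kappa$ of $h\ell$. In Case A, $\mathbb E\Delta(S_W)$ equals this entropy minus $\mathbb E\zeta$. In Case B, it equals $n\ell-\mathbb E\zeta$ minus this entropy. This gives the second bound.

In Case A, the third quantity is at most $H(Z_{W+W'}\mid X_{G_W\cup G_{W'}},\Omega)$, which is at most $2\kappa$ by (8). In Case B, it is at most $I(Z;X_{G_W\cap G_{W'}},\Omega\mid Z_{W\cap W'})$, which is at most $2\kappa$ by (7) and (8). ∎

*Proof of Theorem 2.* Fix $\omega$. Let $s_t$ be the fraction of $W\in\mathcal W$ with $t\in S_W$, so that $s_t=1-\delta_t$ in Case A and $s_t=\delta_t$ in Case B. Renumber the positions so that $s_1\ge\dots\ge s_T$, and put

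$$\theta_t=\frac1{r_-s_t+r_+(1-s_t)}.$$

Both $\theta_t$ and $s_t\theta_t$ are nonincreasing in $t$ and lie in $[0,1]$. We shall use summation by parts in the following form. If all prefix sums of a sequence are at most some $B\ge0$, then its sum with either set of weights is at most $B$.

For $t\in S_W$, let $\alpha_t,\beta_t,\beta_t^U$ be the increments of $\rho,\Delta,\Delta_U$ from $S_W\cap[t-1]$ to $S_W\cap[t]$. For $t\notin S_W$, set them to zero. They do not depend on $W'$. For every $j$, submodularity and then monotonicity give

$$\sum_{t\le j,\ t\in S_{W'}}(\alpha_t+\beta_t^U)\le(\rho+\Delta_U)(S_W\cap S_{W'}\cap[j])\le\sum_{t\le j}\alpha_t+\Delta_U(S_W\cap S_{W'}).$$

Summing by parts,

$$\sum_t\theta_t\Big[\mathbf 1\{t\in S_{W'}\}(\alpha_t+\beta_t^U)-\alpha_t\Big]\le\Delta_U(S_W\cap S_{W'}).$$

Take the expectation over $\omega,W,U,W'$. By Lemma 8 of Appendix B, for each $\omega$ and $t$ the probability $P[t\in S_{W'}\mid W,U]$ differs from $s_t$ by at most $(q-1)^{-1/2}$ on average. Since $0\le\theta_t(\alpha_t+\beta_t^U)\le1$, we obtain

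$$\mathbb E\sum_t\theta_t\big[s_t\beta_t^U-(1-s_t)\alpha_t\big]\le2\kappa+\frac T{\sqrt{q-1}}.\tag{11}$$

Next, apply part 2 of Lemma 6 to the sets $S_W\cap[j]$, and sum by parts with the weights $s_t\theta_t$. This gives

$$\mathbb E\sum_ts_t\theta_t\Big[\frac{r_-}{r_+}\beta_t-\beta_t^U\Big]\le n\kappa.\tag{12}$$

By the definition of $\theta_t$, we have $\frac{r_-}{r_+}s_t\theta_t=\frac1{r_+}-(1-s_t)\theta_t$. Also $\sum_t\beta_t=\Delta(S_W)$. Adding (11) and (12) therefore gives

$$\frac{\mathbb E\Delta(S_W)}{r_+}\le\mathbb E\sum_t(1-s_t)\theta_t(\alpha_t+\beta_t)+(n+2)\kappa+\frac T{\sqrt{q-1}}.$$

The left side is at least $\ell-(n+1)\kappa$. On the right, $\alpha_t+\beta_t\le\mathbf 1\{t\in S_W\}$, whose mean over $W$ is $s_t$. In both cases,

$$s_t(1-s_t)\theta_t=g(\delta_t),\qquad\text{where}\quad g(y)=\frac{y(1-y)}{r(1-y)+hy}.$$

The function $g$ is half the harmonic mean of $y/r$ and $(1-y)/h$. So it is concave on $[0,1]$, and $g(\delta)=R^*$. Jensen's inequality and (9) now give

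$$\ell\le TR^*+\frac T{\sqrt{q-1}}+(2n+3)\kappa+o(T).$$

Dividing by $T$ proves the theorem. ∎

## Appendix A. Proof of Lemma 4

Let $J$ be Bob's private randomness. In the execution for $W$, collect Alice's steps into one factor, and Bob's steps and the erasures into another. For $y$ consistent with $x$, this gives

$$P_W(z,x,y,j,f)=\psi_A(z,x,f)\,\psi_B(j,y,f).$$

The same form holds with OT calls, where Bob's choices enter $\psi_B$. Hence $Z-(X,F)-Y$ and $Z-(Y,F)-J$ are Markov chains. By (1) and Fano's inequality,

$$H_W(Z_W\mid X,F)\le H_W(Z_W\mid Y,F)=H_W(Z_W\mid Y,F,J)=o(T).$$

By (2), $I_W(Z;Y,F\mid Z_W)=o(T)$.

Now draw $(Z,X,F)$ from the fixed execution. For each $W$, draw $G_W$ from the conditional law of $G$ given $(Z,X,F)$ under $P_W$, choosing arbitrarily where this law is undefined. By (3), the law of $(Z,X,F,G_W)$ is within total variation $o(1)$ of the law of $(Z,X,F,G)$ under $P_W$. This gives the claim about $\mathbb E|G_W|$.

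It remains to transfer the entropy bounds. Suppose the laws of $(A,B)$ and $(A',B')$ are at distance $\eta$, and that $A,A'$ take values in a finite set $\mathcal A$. Couple the pairs so that they differ with probability $\eta$, and condition on whether they differ. This gives

$$H(A\mid B)\le1+\eta\log_Q|\mathcal A|+H(A'\mid B'),$$

and the same holds with the pairs exchanged. Apply this with $A=Z_W$ and with $A=Z$. In both cases $\log_Q|\mathcal A|\le n\ell$, so the change is $o(T)$. ∎

## Appendix B. Two Useful Lemmas

**Lemma 7.** For uniform $Z$, inequality (7) holds for every random variable $O$.

*Proof.* Put $V=U\cap U'$. By the chain rule,

$$I(Z;O\mid Z_V)=I(Z_U;O\mid Z_V)+I(Z;O\mid Z_U).$$

Since $Z_U$ and $Z_{U'}$ are independent given $Z_V$,

$$I(Z_U;O\mid Z_V)\le I(Z_U;O,Z_{U'}\mid Z_V)=I(Z_U;O\mid Z_{U'})\le I(Z;O\mid Z_{U'}).$$

Together these give (7). ∎

**Lemma 8.** Draw $(W,U,W')$ as in Section IV-C. Let $\mathcal E\subseteq\mathcal W$ have density $s$, and put $\sigma=P[W'\in\mathcal E\mid W,U]$. Then $\mathbb E|\sigma-s|\le(q-1)^{-1/2}$.

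*Proof.* Call a pair of $r$-dimensional subspaces *generic* if their sum has dimension $\min\{2r,n\}$. The group $GL_n(\mathbb F_q)$ is transitive on generic pairs. We compare two laws on pairs, both invariant under this group.

The first is the law of $(W',W'')$, where $W''$ is an independent copy of $W'$ given $(W,U)$. Work in $U$ in Case A, and in $\mathbb F_q^n/U$ in Case B. This space has dimension $2r_-$, and $W',W''$ correspond to uniform complements of the image of $W$. So they are graphs of independent uniform $r_-\times r_-$ matrices. The pair is generic when the difference of these matrices is invertible. This fails with probability at most $\sum_{i\ge1}q^{-i}=1/(q-1)$.

The second is the law of two independent uniform members of $\mathcal W$. In Case A, choose a basis of the second subspace one vector at a time. The pair fails to be generic with probability at most $\sum_{i=0}^{r-1}q^{r+i-n}\le1/(q-1)$. Case B follows by passing to annihilators.

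Conditioned on being generic, both laws are uniform. So they are within total variation $1/(q-1)$ of each other. Since $W'$ is uniform, $\mathbb E\sigma=s$, and

$$\mathbb E\sigma^2=P[W'\in\mathcal E,\ W''\in\mathcal E]\le s^2+\frac1{q-1}.$$

The Cauchy–Schwarz inequality finishes the proof. ∎
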